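\documentclass[a4paper,12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}

\newcommand{\DB}{\mathrm{D^{b}}}
\newcommand{\DP}{\mathrm{D^{perf}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}

\title{\sc Categorical crepant resolutions for the magic square,
one blow-up at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

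\maketitle

\begin{abstract}
We give a short proof of Abuaf's theorem on the existence of weakly crepant
categorical resolutions for the four tangent varieties attached to the third
row of the Tits-Freudenthal magic square. Such resolutions descend along the
blow-up of a hypersurface in a smooth center whose ambient codimension exceeds
the multiplicity, and Gaussian elimination shows that three blow-ups of this
kind desingularize the tangent varieties.
\end{abstract}

\section{Introduction}

All schemes are of finite type over $\CC$. We write $\DB(X)$ for the bounded
derived category of coherent sheaves on $X$ and $\DP(X)$ for its subcategory of
perfect complexes. Direct images, inverse images and tensor products are
derived.

\subsection{Geometric and categorical crepancy}

Bondal and Orlov \cite{BO} conjectured that the derived category of a crepant
resolution embeds in that of any other resolution. Many Gorenstein varieties
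have no crepant resolution, and Kuznetsov \cite{Ku} proposed to look for a
substitute among the \emph{admissible} subcategories of the derived category of
an arbitrary resolution, that is, the strictly full triangulated subcategories
whose inclusion has both adjoints.

\begin{defi} \label{defccr}
Let $X$ be an integral projective Gorenstein variety. A \emph{categorical
crepant resolution} of $X$ consists of a birational morphism $\pi : Y \to X$,
with $Y$ smooth and projective, and an admissible subcategory
$\T \subset \DB(Y)$ such that:
\begin{itemize}
\item[(a)] $\pi_* \OO_Y = \OO_X$,
\item[(b)] $\pi^* \DP(X) \subset \T$,
\item[(c)] $\Hom(T, \pi^* F) \simeq \Hom(\pi_* T, F)$, functorially in
$T \in \T$ and $F \in \DP(X)$.
\end{itemize}
\end{defi}

Condition (a) says that $X$ has rational singularities, and gives
$\pi_*\pi^*F \simeq F$ for $F$ perfect. Conditions (b) and (c) say that, on
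perfect complexes, $\pi^*$ is both the left and the right adjoint of
$\pi_*|_{\T}$. This is the notion called \emph{weakly crepant} in \cite{Ku} and
in Definition 1.1.2 of \cite{Ab1}. As in \cite{Ab1}, the category $\T$ is
required to live on a geometric resolution of $X$.

\subsection{The main theorem and its relation to earlier work}

Our purpose is to prove the following statement, which is the main theorem of
Abuaf's paper \cite{Ab1}.

\begin{theo} \label{main}
Let $Z$ be one of the varieties:
\[
\mathrm{G}_{\omega}(3,6) \subset \PP^{13}, \quad
\mathrm{G}(3,6) \subset \PP^{19}, \quad
\mathbb{S}_{12} \subset \PP^{31}, \quad
\mathrm{G}_{\omega}(\mathbb{O}^3,\mathbb{O}^6) \subset \PP^{55},
\]
and let $X$ be the union of the embedded tangent spaces of $Z$. Then $X$ has a
categorical crepant resolution.
\end{theo}

Kuznetsov \cite{Ku} constructed categorical crepant resolutions from a Lefschetz
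decomposition of a single exceptional divisor. Zhao \cite[Theorem 1.11]{Zh}
applied this to hypersurfaces resolved by one blow-up with smooth exceptional
divisor, and Fietz \cite{Fi} to isolated $A_2$ singularities. Abuaf treated
certain sequences of blow-ups in \cite{Ab2} and \cite{Ab1}. He works on the last
variety of the sequence, where he needs compatible semi-orthogonal
decompositions on the exceptional divisors and on their intersections. For
Theorem \ref{main}, this comes after a study of the polar divisors of $X$, and
uses the cone theorem and the Kawamata-Viehweg and Grauert-Riemenschneider
vanishing theorems.

We go down the sequence one blow-up at a time (Proposition \ref{key}). The
subcategories to be removed at a given step consist of \emph{perfect} complexes
on the blown-up variety, however singular it may be. By condition (b), they
already lie in any categorical crepant resolution of that variety. So two
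exceptional divisors never have to be compared, and the only cohomology to
compute is that of line bundles on a projective bundle. The geometric part of
the proof amounts to the local equations:
\[
s^2 = \det\nolimits_3, \qquad s^2 = t \det\nolimits_2, \qquad
s^2 = t \det\nolimits_1,
\]
where $\det_k$ is the determinant of a generic Hermitian $k \times k$ matrix.
Each is obtained from the previous one by a blow-up. These equations also
correct Theorem 2.2.4 of \cite{Ab1}: the two blow-ups performed there do not
give a smooth variety, and a third one is needed (Remark \ref{correction}).

\bigskip

No result of \cite{Ab1} or \cite{Ab2} is used, but several ideas are borrowed.
The first two centers are those of \cite{Ab1}. Removing twisted copies of the
derived category of each center is the method of \cite{Ku} and \cite{Ab2}, and
the computations in Steps 1 and 3 of Section \ref{seckey} are modelled on
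Propositions 4.1 and 4.5 of \cite{Ku}. For a smooth exceptional divisor, Lemma
\ref{vanishing}(iii) is in \cite[Section 3]{Zh}. Induction on a sequence of
blow-ups was used by Kuznetsov and Lunts \cite{KL} to construct categorical
resolutions without any crepancy condition. Finally, the translations in Lemma
\ref{normalform} are a classical tool in Freudenthal's construction (see
\cite{Kr}), and Gaussian elimination in blow-up charts is familiar from complete
collineations (see \cite{Va}).

\section{Resolution of singularities of the tangent variety}

\subsection{The third row of the magic square}

Let $\bA$ be the complex composition algebra of dimension $m \in \{1,2,4,8\}$,
with norm $n(x) = x\bar{x}$ and trace $\tr(x) = x + \bar{x}$. For
$1 \leq k \leq 3$, let $J_k$ be the space of Hermitian $k \times k$ matrices
over $\bA$ and $N_k : J_k \to \CC$ the determinant. Thus $N_1(a) = a$ and:
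\begin{align*}
N_2 \begin{pmatrix} a & z \\ \bar{z} & b \end{pmatrix} &= ab - n(z), \\
N_3 \begin{pmatrix} c & x & y \\ \bar{x} & a & z \\ \bar{y} & \bar{z} & b
\end{pmatrix} &= c\,(ab - n(z)) - b\,n(x) - a\,n(y) + \tr((xz)\bar{y}).
\end{align*}
Note that $N_2$ is a non-degenerate quadratic form in $m+2$ variables. For
$P, R \in J_3$, let $(P,R)$ be the trace form, let $P^{\#}$ be the comatrix,
which is quadratic in $P$, and put $P \times R = (P+R)^{\#} - P^{\#} - R^{\#}$.
We use three classical facts (see \cite[Part II, Chapter 4]{Mc} for the first
and \cite[Sections 1.2, 1.3 and 3.5]{LM} for the others).

\begin{itemize}
\item[(F1)] We have $(P^{\#})^{\#} = N_3(P)P$, $N_3(P^{\#}) = N_3(P)^2$ and:
\[
N_3(P+R) = N_3(P) + (P^{\#},R) + (P,R^{\#}) + N_3(R).
\]
In particular $(P,P^{\#}) = 3N_3(P)$.

\item[(F2)] Let $V = \CC \oplus J_3 \oplus J_3 \oplus \CC$. For $m = 1,2,4,8$
respectively, the variety $Z$ of Theorem \ref{main} is the closure in $\PP(V)$
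of the set of points:
\[
\phi(P) = (1, P, P^{\#}, N_3(P)), \qquad P \in J_3.
\]
It is the closed orbit of the group $\mathrm{Sp}_6$, $\mathrm{SL}_6$,
$\mathrm{Spin}_{12}$ or $\mathrm{E}_7$, acting irreducibly on $V$.

\item[(F3)] For $k = 2,3$, the linear automorphisms of $J_k$ which preserve
$N_k$ act irreducibly on $J_k$. For $k=2$ they form the orthogonal group
$\mathrm{O}_{m+2}$. For $k=3$ they include $\mathrm{SL}_3$,
$\mathrm{SL}_3 \times \mathrm{SL}_3$, $\mathrm{SL}_6$ or $\mathrm{E}_6$, acting
on $S^2\CC^3$, $\CC^3 \ot \CC^3$, $\bigwedge^2 \CC^6$ or $\CC^{27}$.
\end{itemize}

By a \emph{chart} we mean a Zariski open subset identified with an affine space.

\begin{lem} \label{normalform}
The tangent variety $X$ is an irreducible hypersurface, and $\PP(V)$ is covered
by charts with coordinates $(R,B,s) \in J_3 \times J_3 \times \CC$ in which:
\[
X = \{ s^2 = N_3(B) \}, \qquad Z = \{ s = 0,\ B = 0 \}.
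\]
\end{lem}

\begin{proof}
The variety $X$ is closed and irreducible, being the image of a projective
bundle over $Z$. Let $(\alpha,P,B,\beta)$ be the coordinates on $V$. As $V$ is
irreducible, the translates of $U = \{\alpha \neq 0\}$ under the group of (F2)
cover $\PP(V)$. So it is enough to consider $U$. For $R \in J_3$, define a
linear map $u_R : V \to V$ sending $(\alpha,P,B,\beta)$ to:
\[
\big( \alpha,\ P + \alpha R,\ B + P \times R + \alpha R^{\#},\
\beta + (B,R) + (P,R^{\#}) + \alpha N_3(R) \big).
\]
By (F1) we have $u_R\,\phi(P) = \phi(P+R)$. Since the $\phi(P)$ span $V$, the
$u_R$ define an action of the additive group $J_3$, which preserves $Z$ and $U$.
The map $(R,B,\beta) \mapsto u_R(1,0,B,\beta)$ identifies
$J_3 \times J_3 \times \CC$ with $U$. In these coordinates $J_3$ acts by
translating $R$, and $Z \cap U = \phi(J_3)$ is $\{B = 0,\ \beta = 0\}$.

The tangent space to $Z$ at $\phi(0)$ meets $U$ in the points $(1,P,0,0)$, and:
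\[
u_{-P}(1,P,0,0) = (1,\ 0,\ -P^{\#},\ 2N_3(P)).
\]
The tangent spaces at the points of $\phi(J_3)$ are the translates of this one,
and their union is dense in $X$. Hence $X \cap U = J_3 \times \Sigma$, where
$\Sigma$ is the closure of the image of $P \mapsto (-P^{\#}, 2N_3(P))$. By (F1),
this map is injective where $N_3(P) \neq 0$, and its image lies in the
hypersurface $\beta^2 + 4N_3(B) = 0$. This hypersurface has the dimension of
$J_3$, and is irreducible because a cubic is not a square. So it is equal to
$\Sigma$, and we put $s = \beta/(2\sqrt{-1})$.
\end{proof}

\subsection{Desingularization by three blow-ups}

Let $k \in \{2,3\}$ and consider the matrices $B \in J_k$ with $B_{11} = 1$.
Write the first row as $(1,v)$, with $v \in \bA^{k-1}$, and let
$B' \in J_{k-1}$ be the Schur complement:
$B'_{ij} = B_{i+1,j+1} - \bar{v}_i v_j$. Then $(v,B')$ is a system of
coordinates on the affine space $\{B_{11} = 1\}$, and:
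\begin{equation} \label{schur}
N_k(B) = N_{k-1}(B').
\end{equation}
For $k=2$ this is the definition of $N_2$. For $k=3$, the right hand side is
$(a - n(x))(b - n(y)) - n(z - \bar{x}y)$, and one expands it using:
\[
n(z - \bar{x}y) = n(z) - \tr((xz)\bar{y}) + n(x)n(y).
\]
This holds for octonions too, since the trace of a product of three elements is
unchanged by rebracketing and by cyclic permutation.

\begin{lem} \label{elimination}
Let $k \in \{2,3\}$, let $(w,B,s)$ be the coordinates on
$U = \CC^d \times J_k \times \CC$ and let $g(w)$ be a non-zero polynomial. Blow
up $U$ along $\{s = 0,\ B = 0\}$. Then the strict transform of the hypersurface
$s^2 = g(w) N_k(B)$ is covered by charts of the blow-up, with coordinates:
\[
(w,v,e,B',s') \in \CC^d \times \bA^{k-1} \times \CC \times J_{k-1} \times \CC,
\]
in which the exceptional divisor is $\{e = 0\}$ and the strict transform is:
\[
s'^{\,2} = g(w)\, e^{k-2}\, N_{k-1}(B').
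\]
\end{lem}

\begin{proof}
The blow-up lies in $U \times \PP(J_k \oplus \CC)$. Let $[B_0 : s_0]$ be the
coordinates on the second factor. In the chart $s_0 = 1$ we have $B = sB_0$, and
the strict transform is $1 = g(w) s^{k-2} N_k(B_0)$. So $B_0 \neq 0$ at every
point of the strict transform. Given such a point, (F3) provides a linear change
of the coordinate $B$, preserving $N_k$, after which $(B_0)_{11} \neq 0$. In the
chart $(B_0)_{11} = 1$ we have $B = eB_0$ and $s = es'$, where $e = B_{11}$ and
$s' = s_0$. Applying \eqref{schur} to $B_0$, we find:
\[
s^2 - g(w) N_k(B) = e^2 \big( s'^{\,2} - g(w)\, e^{k-2} N_{k-1}(B') \big).
\qedhere
\]
\end{proof}

\begin{theo} \label{tower}
There is a sequence $M_3 \to M_2 \to M_1 \to M_0 = \PP(V)$ of blow-ups along
smooth centers $S_i \subset M_i$ such that, if $X_i \subset M_i$ denotes the
strict transform of $X = X_0$:
\begin{itemize}
\item $S_0$, $S_1$, $S_2$ have pure codimension $3m+4$, $m+3$, $3$ in $M_0$,
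$M_1$, $M_2$,
\item $X_i$ has multiplicity $2$ along $S_i$, for $i = 0,1,2$,
\item $X_3$ is smooth.
\end{itemize}
\end{theo}

\begin{proof}
Take $S_0 = Z$. By Lemma \ref{normalform} and Lemma \ref{elimination} (with
$k=3$ and $g=1$), the hypersurface $X_1$ is covered by charts in which its
equation is:
\begin{equation} \label{eqX1}
s^2 = t\, N_2(B), \qquad B \in J_2,
\end{equation}
and the exceptional divisor is $\{t=0\}$. Let $S_1$ be the closure, with its
reduced structure, of the set of singular points of $X_1$ lying outside the
exceptional divisor. As $N_2$ is non-degenerate, $S_1 = \{s = 0,\ B = 0\}$ in
each of these charts.

Apply Lemma \ref{elimination} to each of them, with $k=2$ and $g=t$. We find
that $X_2$ is covered by charts in which its equation is:
\begin{equation} \label{eqX2}
s^2 = t\,a, \qquad a \in J_1 = \CC.
\end{equation}
Let $S_2$ be the reduced singular locus of $X_2$. It is $\{s = t = a = 0\}$ in
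each chart. The blow-up of the cone over a smooth conic at its vertex is smooth,
hence so is $X_3$. The smoothness of the centers, their codimensions and the
multiplicities are read off from the equations.
\end{proof}

\begin{rem} \label{correction}
The center $S_1$ is the strict transform of the singular locus of $X$. So $X_2$
is the variety which Theorem 2.2.4 of \cite{Ab1} asserts to be smooth, whereas
\eqref{eqX2} shows that it has transversal $A_1$ singularities. They are already
visible in \eqref{eqX1}: the points with $s = t = N_2(B) = 0$ and $B \neq 0$ are
singular on $X_1$ and do not lie on $S_1$. Moreover, the fibers of
$X_2 \to X_1$ over $S_1$, taken to be smooth in Step 2.3 of the proof in
\cite{Ab1}, are the quadrics $s^2 = tN_2(B)$, which are double hyperplanes when
$t=0$.
\end{rem}

\subsection{A vanishing lemma}

The rest of the argument concerns arbitrary hypersurfaces.

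\begin{nota} \label{setting}
Let $M$ be a smooth projective variety and $X \subset M$ an integral
hypersurface. Let $S \subset X$ be a smooth closed subscheme of pure codimension
$c$ in $M$. We assume that $X$ has multiplicity $\mu$ at the generic point of
each component of $S$, and that:
\[
r := c - 1 - \mu \geq 0.
\]
Let $b : M' \to M$ be the blow-up along $S$ and $q : H \to S$ its exceptional
divisor. The strict transform of $X$ is the integral hypersurface
$X' = b^*X - \mu H$. The scheme $E = H \cap X'$ is a Cartier divisor in both $H$
and $X'$. It may be non-reduced. We denote the natural maps by:
\[
f : X' \to X, \qquad p : E \to S, \qquad i : E \hookrightarrow X', \qquad
j : S \hookrightarrow X,
\]
so that $f i = j p$. Being hypersurfaces, $X$ and $X'$ are Gorenstein.
\end{nota}

\begin{lem} \label{vanishing}
With these notations:
\begin{itemize}
\item[(i)] $\omega_{X'} \simeq f^*\omega_X \ot \OO_{X'}(rE)$,
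\item[(ii)] $f_*\OO_{X'} = \OO_X$,
\item[(iii)] $p_*\OO_E = \OO_S$, and $p_*\OO_E(kE) = 0$ for $1 \leq k \leq r$.
\end{itemize}
\end{lem}

\begin{proof}
Point (i) follows by adjunction from $K_{M'} + X' = b^*(K_M + X) + rH$.

The map $q$ is a $\PP^{c-1}$-bundle and $\OO_H(H)$ has degree $-1$ on its
fibers. Hence $q_*\OO_H = \OO_S$ and $q_*\OO_H(lH) = 0$ for $1 \leq l \leq c-1$.
Starting from $b_*\OO_{M'} = \OO_M$, we deduce by induction that
$b_*\OO_{M'}(lH) = \OO_M$ for $0 \leq l \leq c-1$. Now consider the exact
sequence:
\[
0 \to b^*\OO_M(-X) \ot \OO_{M'}(\mu H) \to \OO_{M'} \to \OO_{X'} \to 0.
\]
Applying $b_*$, we see that $f_*\OO_{X'}$ is the cone of a map
$\OO_M(-X) \to \OO_M$. This map is the equation of $X$ outside $S$, hence
everywhere. This proves (ii).

For (iii), let $0 \leq k \leq r$ and apply $q_*$ to the exact sequence:
\[
0 \to q^*\big(\OO_M(-X)|_S\big) \ot \OO_H((k+\mu)H) \to \OO_H(kH) \to
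\OO_E(kE) \to 0.
\]
The first term has zero direct image, since $1 \leq k + \mu \leq c-1$. So
$p_*\OO_E(kE) = q_*\OO_H(kH)$, which is $\OO_S$ if $k=0$ and zero otherwise.
\end{proof}

\section{Proof of the main theorem}

\subsection{Reduction to a single blow-up}

Everything rests on the following proposition, in which neither $X'$ nor $E$ is
assumed to be smooth.

\begin{prop} \label{key}
In the situation of Notations \ref{setting}, if $X'$ has a categorical crepant
resolution, then so does $X$.
\end{prop}

Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the sequence of Theorem \ref{tower}. The smooth variety $X_3$ has the
categorical crepant resolution $(\mathrm{id}, \DB(X_3))$. The blow-ups
$X_3 \to X_2$, $X_2 \to X_1$ and $X_1 \to X$ are as in Notations \ref{setting},
with $\mu = 2$ and $r = 0$, $m$ and $3m+1$ respectively. We apply Proposition
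\ref{key} to each of them in turn.
\end{proof}

\subsection{Proof of the key proposition} \label{seckey}

We use the following standard results of Bondal and Kapranov \cite{BK}, valid
for $S$ and $Y$ smooth and projective. The essential image of a fully faithful
exact functor $\DB(S) \to \DB(Y)$ is admissible. A semi-orthogonal sequence of
admissible subcategories of $\DB(Y)$ generates an admissible subcategory. Both
orthogonals of an admissible subcategory of $\DB(Y)$ are admissible.

\begin{proof}[Proof of Proposition \ref{key}]
Let $(\rho : Y \to X',\ \T')$ be a categorical crepant resolution of $X'$ and
put $\pi = f\rho$. By Lemma \ref{vanishing}(ii) we have $\pi_*\OO_Y = \OO_X$,
which is condition (a). By the projection formula, the functor
$\rho^* : \DP(X') \to \T'$ is fully faithful. For $1 \leq k \leq r$, we define:
\[
\Phi_k : \DB(S) \to \DP(X'), \qquad
\Phi_k(G) = i_*\big( p^*G \ot \OO_E(kE) \big).
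\]
These complexes are indeed perfect: $G$ is perfect because $S$ is smooth, and
$i_*$ preserves perfect complexes because $E$ is a Cartier divisor.

\bigskip
\noindent\textbf{Step 1: Construction of $\T$.}
For $C \in \DP(E)$, the counit of adjunction fits in the usual triangle:
\[
C \ot \OO_E(-E)[1] \to i^*i_*C \to C.
\]
This needs no smoothness. By the Koszul resolution of $\OO_E$, the kernel of
$i^*i_*$ on $E \times E$ has two cohomology sheaves, $\Delta_*\OO_E(-E)$ in
degree $-1$ and $\Delta_*\OO_E$ in degree $0$, and the triangle comes from its
truncation.

Let $G, G' \in \DB(S)$ and $1 \leq k \leq l \leq r$. We take
$C = p^*G \ot \OO_E(kE)$ and apply $\RHom(-,\ p^*G' \ot \OO_E(lE))$. By
adjunction and the projection formula, we get a triangle:
\begin{multline*}
\RHom\big(G,\ G' \ot p_*\OO_E((l-k)E)\big) \to \RHom(\Phi_k G, \Phi_l G') \\
\to \RHom\big(G,\ G' \ot p_*\OO_E((l-k+1)E)\big)[-1].
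\end{multline*}
By Lemma \ref{vanishing}(iii), the last term vanishes, while the first one
vanishes if $k < l$ and is $\RHom(G,G')$ if $k = l$. In the latter case the
first arrow is the map induced by $\Phi_k$. So the functors $\rho^*\Phi_k$ are
fully faithful, and their essential images $\cA_k$ are admissible subcategories
of $\DB(Y)$ with $\Hom(\cA_k,\cA_l) = 0$ for $k<l$. As they are all contained in
$\T'$, the sequence $(\T')^{\perp}, \cA_r, \ldots, \cA_1$ is semi-orthogonal.
Its left orthogonal:
\[
\T = \{ T \in \T' \ :\ \Hom(T,\cA_k) = 0 \text{ for } 1 \leq k \leq r \}
\]
is therefore admissible in $\DB(Y)$. When $r=0$, we simply have $\T = \T'$.

\bigskip
\noindent\textbf{Step 2: Condition (b).}
Let $F \in \DP(X)$. Then $\pi^*F = \rho^*f^*F$ lies in $\T'$. For $G \in \DB(S)$
and $1 \leq k \leq r$, Lemma \ref{vanishing}(iii) gives:
\[
f_*\Phi_k G = j_*\big(G \ot p_*\OO_E(kE)\big) = 0.
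\]
Hence $\Hom(\pi^*F, \rho^*\Phi_k G) = \Hom(f^*F,\Phi_k G) = 0$, so that
$\pi^*F \in \T$.

\bigskip
\noindent\textbf{Step 3: Condition (c).}
Let $F \in \DP(X)$ and $T \in \T$, and put $F_k = f^*F \ot \OO_{X'}(kE)$. For
$1 \leq k \leq r$, the cone of the natural map $F_{k-1} \to F_k$ is
$i_*i^*F_k = \Phi_k(j^*F)$, whose pull-back to $Y$ lies in $\cA_k$. This gives
the first of the following isomorphisms:
\[
\Hom(T,\pi^*F) \simeq \Hom(T,\rho^*F_r) \simeq \Hom(\rho_*T, F_r)
\simeq \Hom(\pi_*T,F).
\]
The second one is condition (c) for $\T'$, applied to the perfect complex $F_r$.
The third one is Grothendieck duality for $f$. Indeed, $X$ and $X'$ are
Gorenstein of the same dimension and $F$ is perfect, so that, by Lemma
\ref{vanishing}(i):
\[
f^!F \simeq f^*F \ot \omega_{X'} \ot f^*\omega_X^{-1} \simeq F_r.
\]
All three isomorphisms are functorial in $T$ and $F$. Thus $(\pi,\T)$ is a
categorical crepant resolution of $X$.
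\end{proof}

\section{Conclusion}

The categorical resolution obtained for the tangent variety is explicit: it is
the left orthogonal in $\DB(X_3)$ to $m$ copies of $\DB(S_1)$ and $3m+1$ copies
of $\DB(Z)$. As in \cite{Ab1}, we make no claim about strong crepancy.

The magic square enters the proof only through Theorem \ref{tower}. The same
argument gives a categorical crepant resolution for any integral hypersurface in
a smooth projective variety which can be desingularized by blow-ups along smooth
centers, with the multiplicity smaller than the ambient codimension at each
step. This inequality is a real restriction on the centers. For instance, the
singularity $s^2 = x^4 + y^4 + z^4$ is rational, but its blow-up at the origin
is not normal, and has multiplicity $2$ along a center of ambient codimension
$2$. So the method does not settle the following case of a problem raised in the
introduction of \cite{Ab2}.

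\begin{quest}
Does every projective hypersurface with rational singularities have a
categorical crepant resolution?
\end{quest}

\begin{thebibliography}{Ab2}

\bibitem[Ab1]{Ab1} R.~Abuaf, \emph{Categorical crepant resolutions of
singularities and the Tits-Freudenthal magic square}, arXiv:1307.1675 (2013).

\bibitem[Ab2]{Ab2} R.~Abuaf, \emph{Wonderful resolutions and categorical crepant
resolutions of singularities}, J. Reine Angew. Math. 708 (2015), 115--141.

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre
functors, and mutations}, Math. USSR-Izv. 35 (1990), 519--541.

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent
sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

\bibitem[Fi]{Fi} C.~Fietz, \emph{Categorical resolutions of cuspidal
singularities}, arXiv:2411.19380 (2024).

\bibitem[Kr]{Kr} S.~Krutelevich, \emph{Jordan algebras, exceptional groups, and
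higher composition laws}, arXiv:math/0411104 (2004).

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical
resolutions of singularities}, Selecta Math. 13 (2008), 661--696.

\bibitem[KL]{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of
irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.

\bibitem[LM]{LM} J.~M.~Landsberg and L.~Manivel, \emph{The projective geometry
of Freudenthal's magic square}, J. Algebra 239 (2001), 477--512.

\bibitem[Mc]{Mc} K.~McCrimmon, \emph{A taste of Jordan algebras}, Universitext,
Springer, 2004.

\bibitem[Va]{Va} I.~Vainsencher, \emph{Complete collineations and blowing up
determinantal ideals}, Math. Ann. 267 (1984), 417--432.

\bibitem[Zh]{Zh} Y.~Zhao, \emph{A note on the strict transformation of an
effective Cartier divisor}, arXiv:2304.09475 (2023).

\end{thebibliography}

\end{document}
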